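# Exact low-frequency spectrum of intermittency with zero transverse Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruseckas and Kaulakys proposed that a chaotically driven map with a neutral invariant subspace generates $1/f^\beta$ noise. Their evidence was numerical and rested on replacing the map by a stochastic differential equation. We prove the spectral law for the deterministic map itself, for any uniformly hyperbolic drive and any reinjection that is bounded and does not trap the orbit. We obtain the exact amplitude, uniformly over the window $\langle z\rangle^2\ll f\ll1$, where $\langle z\rangle$ is the distance from threshold. Apart from borderline parameters, we determine exactly when the proposed exponent is correct and find the exponent that replaces it elsewhere. Correlations of the drive change the exponent: a map that gives $1/f$ noise when driven by the tent map gives $1/f^{2/3}$ noise when driven by the doubling map.

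> A diffusion approximation describes the quiet phases of an intermittent signal but fails during its bursts. It therefore does not by itself determine the spectrum. Here the deterministic orbit is enclosed between two random walks built from the same chaotic drive. The enclosure survives the bursts and is tight enough to fix both the exponent and the amplitude of the noise.

## I. Introduction

On-off intermittency occurs near an invariant subspace whose transverse stability fluctuates in time. Its power spectral density (PSD) has a $1/\sqrt f$ range [1]. Ruseckas and Kaulakys [2] considered a degenerate version, in which the deviation $y$ from the subspace obeys

$$x_{n+1}=F(x_n),\qquad y_{n+1}=y_n+z_ny_n^\eta+\gamma y_n^{2\eta-1}+\dots,\qquad \eta>1. \tag{1}$$

Here $z_n$ is a function of the chaotic variable $x_n$. They replaced $z_n$ by independent Gaussian variables and read Eq. (1) as a discretized stochastic differential equation (SDE). This predicts a probability density function (PDF) with tail $y^{-\nu}$ and a PSD with exponent

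$$\beta_0=1+\frac{\nu-3}{2(\eta-1)}. \tag{2}$$

Their simulations with the tent map agreed with the prediction at $\beta_0=1$.

The SDE has been studied by approximate methods. An approximate amplitude follows from a point process model [3]. The eigenfunction analysis of Ref. [4] gives Eq. (2) under a condition equivalent to $\nu>2$, and predicts saturation of the exponent at 2. The SDE also describes a power of a Bessel process [5].

Rigorous results come from two directions. The homogenization theorem of Gottwald and Melbourne [6], which extends Ref. [7], gives the SDE limit of a deterministically driven map on finite rescaled time intervals. It includes the drift correction caused by correlations of the drive, and that correction leads to the value of $\nu$ used below. Bessel limits are also known for Markov chains with asymptotically zero drift [8,9] and for the Galton board [10]. These results do not control the stationary spectrum of Eq. (1). Its power law occupies an unbounded range of scales, and the orbit keeps returning to a region where no diffusion approximation holds. We know of no earlier proof of that power law.

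In this paper we give such a proof and determine its range of validity. Section II states the results and Sec. III applies them to explicit maps. In Sec. IV we construct the comparison walks and derive the PDF. Section V treats the spectrum and Sec. VI concludes. The Appendices prove three estimates used along the way.

## II. Model and spectral laws

### A. Assumptions

Let $F$ be a topologically mixing two-sided subshift of finite type, equipped with the Gibbs measure of a Hölder potential. Through symbolic coding this covers the tent and doubling maps with Lebesgue measure, and mixing Axiom A attractors with their physical measure [11]. Angle brackets denote averages over the drive.

Let $g$ and $\gamma$ be Hölder functions with $\langle g\rangle=0$, and put

$$z_n=\langle z\rangle+g(x_n),\qquad \sigma^2=\sum_{n\in\mathbb Z}\langle g\cdot g\circ F^n\rangle,\qquad \varepsilon=\frac{\langle z\rangle}{\sigma}. \tag{3}$$

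We assume that $\sigma>0$ and that $\varepsilon>0$ is small. The deviation satisfies $0<y_n\le\bar y$ and the following conditions, with constants and words independent of $\varepsilon$.

- **(H1)** $|y_{n+1}-y_n-z_ny_n^\eta-\gamma(x_n)y_n^{2\eta-1}|\le K_0(\varepsilon y_n^{2\eta-1}+y_n^{3\eta-2})$.
- **(H2)** $y_{n+1}\ge c_0y_n$, where $c_0>0$.
- **(H3)** For each $r>0$ there is an admissible word such that $y_n\le r$ whenever the symbols immediately preceding time $n$ spell that word.

Condition (H1) restricts only small $y_n$. Condition (H2) forbids reinjection arbitrarily close to the subspace, and (H3) forbids trapping away from it. The reinjection need not be continuous, monotone or contracting.

A *stationary regime* is any stationary process $(x_n,y_n)_{n\in\mathbb Z}$ that satisfies these conditions and has $x_0$ distributed according to the Gibbs measure. We do not assume uniqueness or ergodicity. For almost every $x_0$ and every $y_0$, each limit point of the time averages along the orbit is a stationary regime (Sec. IV A). The results therefore also describe individual orbits.

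Define

$$\nu=\eta+\frac{\eta\langle g^2\rangle-2\langle\gamma\rangle}{\sigma^2},\qquad a=\frac1{\eta-1},\qquad d=a(\nu-1), \tag{4}$$

$$y_{\min}=\left(\frac{2a\langle z\rangle}{\sigma^2}\right)^a,\qquad f_0=\frac{4\varepsilon^2}{\pi}. \tag{5}$$

We assume $\nu>1$ throughout. Equation (2) now reads $\beta_0=1+d/2-a$. For an uncorrelated drive, $\nu$ and $y_{\min}$ reduce to the values in Ref. [2].

### B. Results

All limits below hold uniformly over stationary regimes.

**Theorem 1.** *As $\varepsilon\to0$ and $Y\to0$, at arbitrary relative rates,*

$$\Pr(y\ge Y)\sim\int_Y^\infty\frac{(\eta-1)y_{\min}^{\nu-1}}{\Gamma(d)\,y^\nu}\exp\left[-\left(\frac{y_{\min}}y\right)^{\eta-1}\right]dy. \tag{6}$$

Our assumptions allow, for instance, a periodically modulated reinjection, so we do not presuppose that the spectrum has a density. Write $E[y_0y_n]=\int_{-\pi}^\pi e^{i\omega n}\Sigma(d\omega)$. The power in a band is

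$$\mathcal P(f_1,f_2)=\Sigma\{2\pi f_1\le|\omega|\le2\pi f_2\}. \tag{7}$$

It equals $\int_{f_1}^{f_2}S(f)\,df$ when the one-sided PSD $S$ exists.

**Theorem 2.** *Let $f\to0$ and $f_0/f\to0$.*

*(i) If $\nu>2$ and $0<\beta_0<2$, then for every fixed $\Lambda>1$ we have $\mathcal P(f,\Lambda f)\sim\int_f^{\Lambda f}S_*(f')\,df'$, where*

$$S_*(f)=\frac{\Gamma\!\left(\frac{d-a}2\right)^2}{2\,\Gamma(d)\,\Gamma\!\left(\frac a2\right)^2\sin\frac{\pi\beta_0}2}\;\frac{y_{\min}^2}{f_0}\left(\frac{f_0}f\right)^{\beta_0}. \tag{8}$$

*(ii) If $\beta_0>2$, the same conclusion holds with*

$$S_*(f)=\frac{a^2\,\Gamma(d-2a-2)}{2\pi\,\Gamma(d)}\;\frac{y_{\min}^2}{f_0}\left(\frac{f_0}f\right)^2. \tag{9}$$

*(iii) Suppose that $d<2$ and $\nu<2$, or that $d>2$ and $\beta_0<0$. Then for every sufficiently large fixed $\Lambda$ there are constants $c,C>0$ such that, for $f$ and $f_0/f$ small enough,*

$$c\,\varepsilon^df^{1-\beta}\le\mathcal P(f,\Lambda f)\le C\varepsilon^df^{1-\beta},\qquad\beta=\max\{1-d/2,\,0\}. \tag{10}$$

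The three cases cover all parameters except the boundaries between them and the half-line $d=2$, $a\ge2$. In every case the spectral exponent is

$$\beta=\min\bigl\{2,\ \max\{\beta_0,\ 1-d/2,\ 0\}\bigr\}. \tag{11}$$

In particular, $\nu=3$ gives $1/f$ noise for every $\eta>1$, with an amplitude that does not depend on the reinjection:

$$S_*(f)=\frac{y_{\min}^2}{2\,\Gamma(2a)\,f}. \tag{12}$$

## III. Examples

The first example of Ref. [2] is

$$y_{n+1}=\tfrac12-\left|y_n+z_ny_n^2+\tfrac12y_n^3-\tfrac12\right|,\qquad g(x)=\sqrt{12}\left(x-\tfrac12\right). \tag{13}$$

Let $F$ be the tent map or the doubling map, and let $\langle z\rangle\le10^{-3}$. Condition (H1) is immediate. Before reflection, the image of $y\in(0,\frac12]$ lies between $y/4$ and $0.996$, which gives (H2). During a run of the symbol "$x<\frac12$", every step except the last has $x\le\frac14$, and hence $y_{n+1}\le y_n(1-0.6y_n)$. The last step at most doubles $y$. Long runs therefore give (H3).

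For the tent map, $g(1-x)=-g(x)$ and $F(1-x)=F(x)$. The drive is thus uncorrelated, so $\sigma^2=1$ and $\nu=3$. Theorem 2 proves the $1/f$ law observed in Ref. [2] and gives its amplitude:

$$S_*(f)=2\langle z\rangle^2/f.$$

For the doubling map, $z_n$ has the same one-time distribution, but $\langle g\cdot g\circ F^n\rangle=2^{-|n|}$. Then $\sigma^2=3$ and $\nu=7/3$, so $S_*(f)\propto f^{-2/3}$. The one-time distribution of $z_n$ therefore does not determine the exponent.

Finally, take the $q$-exponential map of Ref. [2], with an added ceiling $\bar y$ and either of the two drives:

$$y_{n+1}=\min\left\{\bar y,\ \left|y_n^{1-\eta}-(\eta-1)z_n\right|^{-a}\right\}.$$

Conditions (H1)–(H3) hold with $\gamma=\eta g^2/2$, so $\nu=\eta$ and $d=1$. For $\eta>2$ the exponent is $3/2-a$, as Eq. (2) predicts. For $1<\eta<2$, Eq. (2) fails and the exponent is $1/2$, the value for ordinary on-off intermittency.

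## IV. Comparison of the map with two random walks

From now on, $C$ and $c$ denote positive constants that do not depend on $\varepsilon$, on the scales, or on the stationary regime.

### A. Construction of the walks

Let $\mathcal F_n$ be generated by the symbols with index less than $n$, and write $\phi_n=\phi(x_n)$. We use two standard properties of Gibbs measures [11].

First, every Hölder function has a martingale–coboundary decomposition [12]

$$\phi_n=\langle\phi\rangle+\mu_n+\chi_{n+1}-\chi_n. \tag{14}$$

Here $\mu$ and $\chi$ are Hölder, $\mu_n$ is $\mathcal F_{n+1}$-measurable, and $E[\mu_n|\mathcal F_n]=0$. If $\phi_0$ is $\mathcal F_1$-measurable, one takes the $\mathcal F_0$-measurable function $\chi_0=-\sum_{k\ge0}E[\phi_k-\langle\phi\rangle|\mathcal F_0]$. The series converges in Hölder norm by the spectral gap of the transfer operator. Sinai's lemma reduces the general case to this one.

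Second, given $\mathcal F_n$, the mean waiting time for a fixed admissible word is uniformly bounded.

Put

$$u_n=\frac a\sigma\,y_n^{-1/a},\qquad\text{so that}\qquad y_n=\kappa u_n^{-a},\quad\kappa=(a/\sigma)^a.$$

Since $y_n\le\bar y$, we have $u_n\ge u_*$ for some $u_*>0$. Expanding (H1) for large $u_n$, using (H2) for bounded $u_n$, and noting that $\varepsilon/u\le\varepsilon^2+u^{-2}$, we get

$$u_{n+1}=u_n-\frac{g_n}\sigma-\varepsilon+\frac{b_n}{u_n}+O(\varepsilon^2+u_n^{-2}),\qquad b=\frac{a(\eta g^2-2\gamma)}{2\sigma^2}. \tag{15}$$

By Eq. (4), $\langle b\rangle=(d-1)/2$.

Apply Eq. (14) to $-g/\sigma$ and to $b$. Call the martingale differences $\xi_n$ and $\zeta_n$, and the coboundary functions $\chi$ and $\chi'$. Then $\langle\xi^2\rangle=1$. Define

$$w_n=u_n-\chi_n-\chi'_n/u_n+\text{const},$$

with the constant chosen so that $w_n\ge1$. We have $|w_n-u_n|\le C$. For a suitable $K$, Eq. (15) gives $H_n^-(w_n)\le w_{n+1}\le H_n^+(w_n)$, where

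$$H_n^\pm(v)=v+\xi_n-\varepsilon+\frac{\langle b\rangle+\zeta_n}v\pm K(\varepsilon^2+v^{-2}). \tag{16}$$

There are constants $J$ and $R_0$ such that $|H_n^\pm(v)-v|\le J$ for $v\ge1$, and $H_n^\pm$ is increasing on $[R_0,\infty)$.

Fix $R\ge R_0+2J$, large enough for Appendix A. By (H3), choose a word that forces $w_n\ge2R$. Let $I_n$ be the indicator that this word immediately precedes time $n$. Define

$$\begin{aligned}\Phi_n^+(v)&=\max\{H_n^+(v),R\},&&v\ge R,\\ \Phi_n^-(v)&=\max\bigl\{H_n^-(v)\,\mathbf 1[v>R,\ H_n^-(v)>R],\ 2RI_{n+1}\bigr\},&&v\in\{0\}\cup(R,\infty).\end{aligned} \tag{17}$$

The upper walk is reflected at $R$. The lower walk, on falling to $R$, waits at $0$ until the word occurs. Both maps are nondecreasing, and they equal $H_n^\pm$ for $v\ge3R$.

**Lemma 1.** *There are stationary, $\mathcal F_n$-measurable solutions of $W_{n+1}^\pm=\Phi_n^\pm(W_n^\pm)$ such that every stationary regime satisfies $W_n^-\le w_n\le W_n^+$ almost surely. Moreover, $EW_n^+\le C/\varepsilon$.*

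*Proof.* By construction, $v\le w_n$ implies $\Phi_n^-(v)\le w_{n+1}$. Likewise, $w_n\le v$ implies $w_{n+1}\le\Phi_n^+(v)$; when $w_n<R_0$ this holds because $w_{n+1}\le R_0+J\le R$.

We use the backward construction of Loynes [13]. Let

$$Z_n=\sup_{k\ge0}\sum_{j=n-k}^{n-1}(\xi_j-\varepsilon/2),\qquad\text{so that}\qquad Z_{n+1}=(Z_n+\xi_n-\varepsilon/2)_+.$$

When started from zero, this recursion increases in law to $Z_0$, and it satisfies $EZ_{k+1}^2\le EZ_k^2-\varepsilon EZ_k+C$. Averaging over $k$ gives $EZ_0\le C/\varepsilon$.

Choose $C_1$ so that $H_n^+(v)\le v+\xi_n-\varepsilon/2$ for $v\ge C_1/\varepsilon$, and put $\overline W_n=C_1/\varepsilon+Z_n$. Then $\Phi_n^+(\overline W_n)\le\overline W_{n+1}$. An orbit with $w_n>\overline W_n$ for all $n\ge0$ would tend to $-\infty$, by the ergodic theorem. Hence every orbit over almost every $x_0$ eventually satisfies $w_n\le\overline W_n$, and continues to do so. In a stationary regime the inequality therefore holds at all times.

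The iterates $\Phi_{n-1}^+\circ\dots\circ\Phi_{n-k}^+(\overline W_{n-k})$ decrease with $k$ and stay above $w_n$. Their limit is $W_n^+$. The iterates $\Phi_{n-1}^-\circ\dots\circ\Phi_{n-k}^-(0)$ increase with $k$ and stay below $w_n$. Their limit is $W_n^-$. The limits solve the recursions because $\Phi^+$ is continuous and $\Phi^-$ is left-continuous. ∎

The eventual bound $w_n\le\overline W_n$ also shows that limit points of time averages give no mass to $y=0$. Conditions (H1)–(H3) are closed, so these limit points are stationary regimes, as claimed in Sec. II.

### B. Generator and occupation times

Let $W$, $H$ stand for either walk and its map. By Eq. (14), $\xi_n^2=1+\mu_n+\theta_{n+1}-\theta_n$, with $\theta_n$ bounded and $\mathcal F_n$-measurable. For a smooth function $h$ define the perturbed test function $\tilde h_n=h-\frac12\theta_nh''$, and put

$$\mathcal Lh=\tfrac12h''+\left(\frac{d-1}{2v}-\varepsilon\right)h'=\frac{(\rho h')'}{2\rho},\qquad\rho(v)=v^{d-1}e^{-2\varepsilon v}.$$

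**Lemma 2.** *For $\mathcal F_n$-measurable $v\ge R$,*

$$\left|E[\tilde h_{n+1}(H_n(v))|\mathcal F_n]-\tilde h_n(v)-\mathcal Lh(v)\right|\le\mathcal Rh(v), \tag{18}$$

*where, with $C$ independent of $R$,*

$$\mathcal Rh(v)=C\sup_{|v'-v|\le J}\left[|h'''|+(\varepsilon+v^{-1})|h''|+(\varepsilon^2+v^{-2})|h'|\right](v').$$

*Proof.* The increment $H_n(v)-v$ has conditional mean $\langle b\rangle/v-\varepsilon+O(\varepsilon^2+v^{-2})$. Its square is $\xi_n^2+O(\varepsilon+v^{-1})$. Expand $h$ to second order. Up to an error of the size of $h'''$, the perturbation replaces $\xi_n^2$ by $\xi_n^2-\theta_{n+1}+\theta_n$, whose conditional mean is 1. ∎

Put $d_*=\min\{d,2\}$ if $d\ne2$. If $d=2$, let $d_*$ be any fixed number in $(0,2)$. The next estimate is proved in Appendix A.

**Lemma 3.** *For $1\le\ell\le L\le1/\varepsilon$ and $N\ge1$,*

$$E\Bigl[\sum_{n=0}^{N-1}\mathbf 1[W_n\le\ell]\,\Big|\,\mathcal F_0\Bigr]\le C\left[\ell^{d_*}L^{2-d_*}+N(\ell/L)^d\right]. \tag{19}$$

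Taking $L=1/\varepsilon$ and $N\to\infty$ gives

$$\Pr(W\le\ell)\le C(\varepsilon\ell)^d\quad(\ell\ge1),\qquad\Pr(u\le\ell)\le C(\varepsilon\ell)^d\quad(\ell>0). \tag{20}$$

The second bound follows from the first, from Lemma 1, and from $u\ge u_*$.

### C. Proof of Theorem 1

For $\varphi\in C_c^\infty(0,\infty)$ set

$$Q(\ell,\varphi)=E\left[\frac{\varphi(W/\ell)}{\ell\,\rho(W)}\right].$$

Let $\varphi_1,\varphi_2$ have equal integrals, and let $\ell\le1/\varepsilon$ be large. Define $h$ by

$$\rho(v)h'(v)=\int_0^v\left[\ell^{-1}\varphi_1(s/\ell)-\varepsilon\varphi_2(\varepsilon s)\right]ds.$$

Then $h'$ is supported in $[c\ell,C/\varepsilon]$, so $h$ is bounded and is constant on $[0,4R]$. Also $\mathcal Rh(v)\le Cv^{-1-d}\mathbf 1[v\ge c\ell/2]$. Stationarity and Lemma 2 give $|E\mathcal Lh(W)|\le E\mathcal Rh(W)$. Summing Eq. (20) over dyadic intervals, we obtain

$$|Q(\ell,\varphi_1)-Q(1/\varepsilon,\varphi_2)|\le C\varepsilon^d/\ell. \tag{21}$$

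The laws of $\varepsilon W$ are tight by Lemma 1, and by Eq. (20) their limits have no atom at zero. Equation (21) with $\ell=1/\varepsilon$ shows that any limit law, multiplied by $s^{1-d}e^{2s}$, is a multiple of Lebesgue measure. Thus $\varepsilon W$ converges in law to the density

$$p(s)=2^ds^{d-1}e^{-2s}/\Gamma(d).$$

Put $N_\varepsilon=(2\varepsilon)^d/\Gamma(d)$. Equation (21) now gives $Q(\ell,\varphi)/N_\varepsilon\to\int\varphi$ whenever $\ell\to\infty$ with $\ell\le1/\varepsilon$. The contributions of very small and very large $W/\ell$ are controlled by Eq. (20). Hence, when $\ell\to\infty$ and $\varepsilon\ell\to0$,

$$E\phi(W/\ell)\sim N_\varepsilon\ell^d\int_0^\infty\phi(s)s^{d-1}ds \tag{22}$$

for $\phi$ a Gaussian or the indicator of a bounded interval.

Passing to subsequences along which $\varepsilon\ell$ converges in $[0,\infty]$, we find $\Pr(W\le\ell)\sim N_\varepsilon\int_0^\ell\rho$ whenever $\ell\to\infty$ and $\varepsilon\to0$. This holds for both walks, so by Lemma 1 it holds for $u$. The substitution $y=\kappa u^{-a}$ gives Eq. (6). ∎

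## V. Power spectral density

We decompose the signal into Gaussian observables at all scales:

$$\psi_n^\ell=e^{-u_n^2/\ell^2},\qquad y_n=\frac{2\kappa}{\Gamma(a/2)}\int_0^\infty\psi_n^\ell\,\ell^{-a-1}d\ell. \tag{23}$$

Let $\|\cdot\|$ denote the root mean square. The next two lemmas are proved in Appendix B. The first gives the limit at each scale, and the second allows us to integrate over scales.

**Lemma 4.** *Let $L\to\infty$, $\varepsilon L\to0$ and $n/L^2\to t$. For fixed $r,r'>0$,*

$$\frac{E[\psi_0^{r'L}\psi_n^{rL}]}{N_\varepsilon L^d}\to\frac{\Gamma(d/2)\,(rr')^d}{2\,(r^2+r'^2+2|t|)^{d/2}}. \tag{24}$$

For $1\le L\le1/\varepsilon$ define

$$T=\lfloor L^2\rfloor,\qquad M_k=\sum_{j=0}^{k-1}\xi_j,\qquad X=L+\max_{k\le T}|M_k|,\qquad\underline u=\min_{0\le k\le T}u_k.$$

**Lemma 5.** *For $0\le n\le T$ we have $|u_n-u_0|\le CX$, and all moments of $X/L$ are bounded. For $\ell>0$,*

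$$\Bigl\|\frac1T\sum_{k=0}^{T-1}\mathbf 1[u_k\le\ell]\Bigr\|+\Bigl\|\frac1T\sum_{k=0}^{T-1}\psi_k^\ell\Bigr\|\le C(\varepsilon\ell)^{d/2}(\ell/L)^{d_*/2}, \tag{25}$$

$$\|\psi_n^\ell-\psi_0^\ell\|\le C(L/\ell)\min\{1,(\varepsilon\ell)^{d/2}\}. \tag{26}$$

*For $\ell\ge L$ we also have $\Pr(\underline u\le\ell)\le C(\varepsilon\ell)^d$.*

To pass from correlations to spectra, let $\varphi\in C_c^\infty(\mathbb R)$ be even and put $\hat\varphi(t)=(2\pi)^{-1}\int\varphi(\omega)\cos\omega t\,d\omega$. For large $L$, any real stationary sequence $\phi_n$ with spectral measure $\Sigma_\phi$ satisfies

$$\int\varphi(L^2\omega)\,\Sigma_\phi(d\omega)=L^{-2}\sum_n\hat\varphi(n/L^2)\,E[\phi_0\phi_n]. \tag{27}$$

In the proofs of (i) and (ii) we take $L^2=1/(2\pi\Lambda f)$. Then $L\to\infty$, $\varepsilon L\to0$, and the band is $\mathcal B=\{1/\Lambda\le L^2|\omega|\le1\}$.

### A. Proof of Theorem 2(i)

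Let $\|\phi\|_{\mathcal B}^2=\Sigma_\phi(\mathcal B)$. This is a Hilbert seminorm, since it is the norm of a spectral projection. Write $(\cdot,\cdot)_{\mathcal B}$ for its inner product.

The right side of Eq. (24) is a mixture of exponentials:

$$\int_0^\infty q_{rr'}(\lambda)e^{-\lambda|t|}d\lambda,\qquad q_{rr'}(\lambda)=2^{-1-d/2}\lambda^{d/2-1}(rr')^de^{-\lambda(r^2+r'^2)/2}.$$

Apply Eq. (27) to $\psi^{rL}$, $\psi^{r'L}$ and their sum. The correlations are bounded by their values at lag zero, so the Riemann sums converge. The limiting spectra are mixtures of Lorentzians and have no atoms. Therefore

$$\frac{(\psi^{rL},\psi^{r'L})_{\mathcal B}}{N_\varepsilon L^d}\to\int_0^\infty q_{rr'}(\lambda)\Pi(\lambda)\,d\lambda,\qquad\Pi(\lambda)=\frac2\pi\int_{1/\Lambda}^1\frac{\lambda\,d\omega}{\lambda^2+\omega^2}. \tag{28}$$

On $\mathcal B$, both $|T^{-1}\sum_{k<T}e^{ik\omega}|$ and $|e^{iT\omega}-1|$ are bounded below. Equations (25) and (26) thus give

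$$\|\psi^{rL}\|_{\mathcal B}\le C(\varepsilon L)^{d/2}\min\{r^{(d+d_*)/2},\,r^{d/2-1}\}.$$

This bound is integrable against $r^{-a-1}dr$ when $2a<d+d_*$ and $d<2a+2$. These conditions are equivalent to $\nu>2$ and $0<\beta_0<2$, with $d_*$ chosen close to 2 if $d=2$.

We may therefore insert Eq. (23) in $\|y\|_{\mathcal B}^2$ and use Eq. (28) with dominated convergence. The integrals over $r$ and $r'$ are

$$\frac2{\Gamma(a/2)}\int_0^\infty r^{d-a-1}e^{-\lambda r^2/2}dr=G\left(\frac2\lambda\right)^{(d-a)/2},\qquad G=\frac{\Gamma(\frac{d-a}2)}{\Gamma(\frac a2)}.$$

It follows that

$$\begin{aligned}\mathcal P(f,\Lambda f)&\sim\kappa^2N_\varepsilon L^{d-2a}\,2^{\beta_0-2}G^2\int_0^\infty\lambda^{-\beta_0}\Pi(\lambda)\,d\lambda\\&=\kappa^2N_\varepsilon L^{2\beta_0-2}\,\frac{2^{\beta_0-2}G^2}{\sin(\pi\beta_0/2)}\int_{1/\Lambda}^1\omega^{-\beta_0}d\omega.\end{aligned}$$

Substituting $\omega=2\pi L^2f'$ and $\kappa^2N_\varepsilon=y_{\min}^2(\pi f_0)^{\beta_0-1}/\Gamma(d)$ gives Eq. (8). ∎

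### B. Proof of Theorem 2(ii)

Now $d>2a+2$. We compute the structure function $\Delta(n)=\|y_n-y_0\|^2$ for $n\to\infty$ and $\varepsilon^2n\to0$. In this computation Lemma 5 is used with $L=\sqrt n$.

Let $\phi_r(s)=e^{-s^2/r^2}$. For fixed $r$ we claim that

$$\Bigl\|\frac{\psi_n^{r/\varepsilon}-\psi_0^{r/\varepsilon}}{\varepsilon\sqrt n}-\phi_r'(\varepsilon W_0^-)\frac{M_n}{\sqrt n}\Bigr\|\to0. \tag{29}$$

Both terms are bounded by $CX/\sqrt n$, which has bounded moments. It is therefore enough to prove convergence in probability.

The variables $\varepsilon W_0^\pm$ are ordered and have the same limit law, so $\varepsilon(u_0-W_0^-)\to0$ in probability. Also $\varepsilon X\to0$ in probability. Hence, for small $\delta$, with probability close to one we have $u_k\ge\delta/\varepsilon$ for all $k\le n$. On this event Eq. (16) gives

$$u_n-u_0=M_n+O(1+n\varepsilon/\delta)=M_n+o(\sqrt n).$$

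Taylor's formula now proves Eq. (29).

The decomposition of $\xi^2$ gives $E[M_n^2|\mathcal F_0]=n+O(1)$. The inner product of the normalized increments for $r$ and $r'$ therefore tends to $\int\phi_r'\phi_{r'}'\,p\,ds$. By Eq. (26), their norms are at most $Cr^{-1}\min\{1,r^{d/2}\}$. This is integrable against $r^{-a-1}dr$ because $d>2a+2$. Equation (23) and dominated convergence give

$$\Delta(n)\sim Dn,\qquad D=\kappa^2\varepsilon^{2a+2}a^2\int_0^\infty s^{-2a-2}p(s)\,ds=\pi a^2y_{\min}^2f_0\,\frac{\Gamma(d-2a-2)}{\Gamma(d)}.$$

The same domination gives $\Delta(n)\le CDn$ for $n\le\varepsilon^{-2}$. For larger $n$ this bound follows from $\|y\|\le C\varepsilon^a$, a consequence of Eq. (20).

Return to $L^2=1/(2\pi\Lambda f)$, and let $\varphi$ vanish near zero. Then $\sum_n\hat\varphi(n/L^2)=0$, so we may replace $E[y_0y_n]$ in Eq. (27) by $-\Delta(|n|)/2$. This yields

$$\frac1{DL^2}\int\varphi(L^2\omega)\,\Sigma(d\omega)\to-\frac12\int|t|\,\hat\varphi(t)\,dt=\int\frac{\varphi(\omega)}{2\pi\omega^2}\,d\omega.$$

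Thus $S_*(f)=2D/(2\pi f)^2$, which is Eq. (9). ∎

### C. Proof of Theorem 2(iii)

Here $d\neq2$, $2a>d+d_*$ and $1-\beta=d_*/2$. Let $V(T)=\|T^{-1}\sum_{k=0}^{T-1}y_k\|^2$. We first show that

$$c\,\varepsilon^dT^{-d_*/2}\le V(T)\le C\varepsilon^dT^{-d_*/2}\qquad(1\le T\le\varepsilon^{-2}). \tag{30}$$

The upper bound follows from Eq. (25) and the identity $y=a\kappa\int_{u_*}^\infty\mathbf 1[u\le\ell]\,\ell^{-a-1}d\ell$.

For the lower bound, Theorem 1 provides a fixed $\ell_0\ge1$ with $\Pr(u\le\ell_0)\ge c\varepsilon^d$. Let $\mathcal N$ count the times $0\le k<T$ with $u_k\le\ell_0$. Then $V(T)\ge cT^{-2}E\mathcal N^2$ and $E\mathcal N\ge cT\varepsilon^d$.

- If $d>2$, use $E\mathcal N^2\ge E\mathcal N$.
- If $d<2$, use $E\mathcal N^2\ge(E\mathcal N)^2/\Pr(\mathcal N>0)$, together with the bound $\Pr(\mathcal N>0)\le C\varepsilon^dT^{d/2}$ from Lemma 5.

This proves Eq. (30).

Now $V(T)=\int k_T\,d\Sigma$, where $k_T(\omega)=|T^{-1}\sum_{k<T}e^{ik\omega}|^2$. This kernel is at least $c$ for $|\omega|\le1/T$, and at most $\min\{1,\pi^2/(T\omega)^2\}$ everywhere. Hence

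$$\Sigma\{|\omega|\le s\}\le C\varepsilon^ds^{d_*/2}\qquad(s\ge\varepsilon^2),$$

which gives the upper bound in Eq. (10).

Choose $T=\lfloor1/(2\pi\sqrt\Lambda f)\rfloor$. By the last estimate and dyadic summation, the frequencies outside the band contribute at most

$$C\varepsilon^dT^{-d_*/2}\left(\Lambda^{-d_*/4}+\Lambda^{d_*/4-1}\right)$$

to $V(T)$. For large $\Lambda$ this is less than half of the lower bound in Eq. (30). The band carries the rest, which proves the lower bound in Eq. (10). ∎

## VI. Conclusions

We have proved that the deterministic map (1) generates $1/f^\beta$ noise in the window $\langle z\rangle^2\ll f\ll1$, with $\beta$ given by Eq. (11). The exponent proposed in Ref. [2] is correct for $\nu>2$ and $0<\beta_0<2$, provided that $\nu$ is computed from Eq. (4). In that range the amplitude is given by Eq. (8) and does not depend on the reinjection. For $\nu<2$ and $d<2$ the exponent is instead $1-d/2$, which extends the $1/\sqrt f$ law of on-off intermittency.

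The results concern power in bands of fixed relative width, and they give no rate of convergence. In case (iii) they determine the order of magnitude in wide bands but not the amplitude. We have not treated the borderline parameters or the crossover at $f\approx f_0$.

## Appendix A: Occupation times of the comparison walks

We prove Lemma 3. After adjusting the constant, we may assume $3R\le\ell\le L$.

Let $\vartheta$ be a smooth cutoff with values in $[0,1]$, equal to 1 on $[0,2]$ and to 0 on $[3,\infty)$. Define

$$h'(v)=\frac{\Theta(v)\,\vartheta(v/L)}{\rho(v)},\qquad\Theta(v)=e^{-\alpha/v}\left(\frac{v\ell}{v+\ell}\right)^d.$$

We first choose $\alpha$, and then $R\ge\alpha+J$. For $v\ge\alpha$ we have $|\Theta^{(k)}|\le C\Theta v^{-k}$ for $k=1,2$, with $C$ independent of $\alpha$. On $[R,2L-J]$, where $\varepsilon v\le2$, it follows that

$$\mathcal Lh=\frac\Theta{2\rho}\left[\frac\alpha{v^2}+\frac{d\,\ell}{v(v+\ell)}\right],\qquad\mathcal Rh\le\frac{C_2\Theta}{\rho v^2}.$$

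The constant $C_2$ does not depend on $\alpha$ or $R$. Take $\alpha=2C_2$. Then $\mathcal Lh-\mathcal Rh\ge c\,\mathbf 1[v\le\ell]$ on this interval. For $v\ge2L-J$, direct differentiation gives $|\mathcal Lh|+\mathcal Rh\le C(\ell/L)^d$.

It remains to handle the boundary rules in Eq. (17). On $[R-J,2R]$ we have $cv\le h'\le Cv$, $|h''|\le C$ and $|h'''|\le C/v$, with constants independent of $R$. For large $R$, therefore, $\tilde h_n$ is increasing on this interval, and $h^*=h(3R/2)$ satisfies

$$\tilde h_n(R)+1\le h^*\le\tilde h_n(2R).$$

This fixes $R$, and hence the word.

Let $t_n$ be the conditional mean, given $\mathcal F_n$, of $\min\{k\ge1:I_{n+k}=1\}$, and let $t_*$ be a uniform bound for $t_n$. Define

$$U_n=\begin{cases}\tilde h_n(W_n),&W_n\ne0,\\ h^*-t_n/t_*,&W_n=0.\end{cases}$$

Suppose $W_n\ne0$. Reflection at $R$, lifting to $2R$ and passage to the waiting state can each only increase $U_{n+1}$. Hence $U_{n+1}\ge\tilde h_{n+1}(H_n(W_n))$, and Lemma 2 applies.

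Suppose $W_n=0$. Then $U_{n+1}\ge h^*-(1-I_{n+1})t_{n+1}/t_*$. Since $E[(1-I_{n+1})t_{n+1}|\mathcal F_n]=t_n-1$, the conditional mean increment of $U$ is at least $1/t_*$.

In both cases,

$$E[U_{n+1}-U_n|\mathcal F_n]\ge c\,\mathbf 1[W_n\le\ell]-C(\ell/L)^d.$$

The total range of $U$ is at most

$$C+C\int_0^{3L}v\min\{1,(\ell/v)^d\}\,dv\le C\ell^{d_*}L^{2-d_*}.$$

Summation over $n$ proves Eq. (19). ∎

## Appendix B: Correlations of the Gaussian observables

*Proof of Lemma 4.* By symmetry we may take $n\ge0$. The function

$$\Psi(t,s)=\frac{r^d}{(r^2+2t)^{d/2}}\exp\left(-\frac{s^2}{r^2+2t}\right)$$

solves $\partial_t\Psi=\frac12\partial_s^2\Psi+\frac{d-1}{2s}\partial_s\Psi$. At step $k\le n$ use the test function $h(v)=\Psi((n-k)/L^2,v/L)$. It satisfies

$$|h'|\le C\min\{v/L^2,1/L\},\qquad|h''|\le CL^{-2},\qquad|h'''|\le CL^{-3}.$$

If $W_k\ge3R$, Lemma 2 and the equation for $\Psi$ bound the conditional mean increment of the perturbed test function by

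$$C\left[\frac\varepsilon L+\frac1{L^3}+\frac1{L^2(1+W_k)}\right].$$

If $W_k<3R$, then $W_{k+1}\le4R$, the increment is $O(L^{-2})$, and the same bound holds.

Lemma 3 with $\ell=\sqrt L$ gives $E[\sum_{k<n}(1+W_k)^{-1}|\mathcal F_0]=o(L^2)$, uniformly. Summing the increments and using $\varepsilon L\to0$, we get

$$E\bigl[e^{-W_n^2/(rL)^2}\big|\mathcal F_0\bigr]=\Psi(t,W_0/L)+o(1),$$

again uniformly. Multiply by $e^{-W_0^2/(r'L)^2}$ and apply Eq. (22). The resulting Gaussian integral is the right side of Eq. (24), for both walks.

The Gaussians are positive and decreasing, so Lemma 1 encloses the corresponding correlation of $w$ between those of $W^+$ and $W^-$. Finally, by Eq. (20), replacing $w$ by $u$ changes each observable by $O(L^{-1}(\varepsilon L)^{d/2})$ in norm, which is negligible. ∎

*Proof of Lemma 5.* We begin with Eq. (25). The indicator vanishes for $\ell<u_*$. Otherwise it is bounded by $e_k=\mathbf 1[W_k^-\le C\ell]$. If $C\ell\le L$, Eqs. (19) and (20) give

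$$E\Bigl(\sum_{k<T}e_k\Bigr)^2\le2\sum_{k<T}E\Bigl[e_k\,E\Bigl[\sum_{j=k}^{k+T-1}e_j\Big|\mathcal F_k\Bigr]\Bigr]\le CT(\varepsilon\ell)^d\ell^{d_*}L^{2-d_*}.$$

If $C\ell>L$, Eq. (20) alone suffices. The bound for $\psi^\ell$ follows from the identity $\psi^\ell=\int_0^\infty\mathbf 1[u\le s\ell]\,2se^{-s^2}ds$.

Next, whenever $w_k\ge L$, the increment of $w$ differs from $\xi_k$ by $O(1/L)$. If this holds for all $k<n$, then $|w_n-w_0|\le CX$. Otherwise, consider the first and last times $k<n$ with $w_k<L$. Since jumps are bounded, both $w_0$ and $w_n$ are then at most $CX$. In either case $|u_n-u_0|\le CX$.

The maximal Azuma–Hoeffding inequality gives $\Pr(X\ge jL|\mathcal F_0)\le Ce^{-cj^2}$, which bounds the moments of $X/L$. Let $\ell\ge L$. If $X<(j+1)L$ and $\underline u\le\ell$, then $W_0^-\le C(j+1)\ell$, and this last event is $\mathcal F_0$-measurable. Summing over $j$ and using Eq. (20),

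$$E\bigl[(X/L)^2\,\mathbf 1[\underline u\le\ell]\bigr]\le C\sum_{j\ge1}(j+1)^{2+d}e^{-cj^2}(\varepsilon\ell)^d\le C(\varepsilon\ell)^d.$$

Since $X\ge L$, this proves the bound on $\Pr(\underline u\le\ell)$.

The mean value theorem gives

$$|\psi_n^\ell-\psi_0^\ell|^2\le C(X/\ell)^2e^{-\underline u^2/\ell^2}\le C(X/\ell)^2\sum_{i\ge1}e^{-(i-1)^2}\mathbf 1[\underline u\le i\ell].$$

Taking expectations proves Eq. (26) for $\ell\ge L$. For $\ell<L$, it follows from $\|\psi^\ell\|\le C(\varepsilon\ell)^{d/2}$, which is a consequence of Eq. (20). ∎

## References

1. S. C. Venkataramani, T. M. Antonsen, E. Ott, and J. C. Sommerer, Physica D **96**, 66 (1996).
2. J. Ruseckas and B. Kaulakys, "Intermittency in relation with 1/f noise and stochastic differential equations," arXiv:1304.5132 (2013).
3. B. Kaulakys and M. Alaburda, J. Stat. Mech. P02051 (2009).
4. J. Ruseckas and B. Kaulakys, Phys. Rev. E **81**, 031105 (2010).
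5. B. Kaulakys, M. Alaburda, and J. Ruseckas, "1/f noise from the nonlinear transformations of the variables," arXiv:1512.04298 (2015).
6. G. A. Gottwald and I. Melbourne, Proc. R. Soc. A **469**, 20130201 (2013); corrected version arXiv:1304.6222.
7. D. Givon and R. Kupferman, Physica A **335**, 385 (2004).
8. J. Lamperti, J. Math. Mech. **11**, 749 (1962).
9. D. Denisov, D. Korshunov, and V. Wachtel, "At the edge of criticality: Markov chains with asymptotically zero drift," arXiv:1612.01592 (2016).
10. N. Chernov and D. Dolgopyat, J. Amer. Math. Soc. **22**, 821 (2009).
11. R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics 470 (Springer, Berlin, 1975).
12. M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).
13. R. M. Loynes, Proc. Cambridge Philos. Soc. **58**, 497 (1962).
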